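\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\Func}{\mathfrak F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[The optimal stable gap for expanding semiflows]{The optimal $C^1$-stable spectral gap and the prime orbit theorem for expanding semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth roof function over the circle map $x\mapsto\ell x$, let $f_*$ be its least ergodic average, and let $h$ and $\rho$ be the entropies of the suspensions with roofs $f$ and $f+f_*$. We prove that the zeta function has finitely many poles in $\Re s>\rho+\eps$ for all $f$ in a $C^1$-open and $C^\infty$-dense set, and that $\rho$ cannot be lowered on any nonempty $C^1$-open set. On the same set the prime orbit theorem holds with error at most
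\[
\exp\Big(\Big(1-\frac{\alpha}{(1+\alpha)^2}\Big)hT+\eps T\Big),
\]
where $\alpha h$ is the maximal Lyapunov exponent. Our precise exponent is smaller than Tsujii's whenever $\alpha>1$. It equals the optimal value $\rho$ when $\rho\ge 11h/12$, and on suitable open sets it is below Huber's $3h/4$ and arbitrarily close to $h/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi(T)$ count the prime periodic orbits of period at most $T$ of a weakly mixing hyperbolic flow with topological entropy $h$. Parry and Pollicott \cite{PP} showed that $\pi(T)$ is asymptotic to $\int_1^Te^{ht}\,dt/t$. For negatively curved surfaces, Pollicott and Sharp \cite{PS} deduced from Dolgopyat's estimates \cite{Do} that the relative error is exponentially small. In constant curvature, Huber's theorem (see \cite{Bu}) gives an explicit exponent:
\begin{equation}\label{eq:huber}
\pi(T)=\sum_{\mu}\int_1^T\frac{e^{\mu t}}t\,dt+O(e^{\theta T}),
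\end{equation}
where the sum is finite and $\theta=3h/4$.

Tsujii \cite{Ts} asked whether such a formula survives without a group structure, and studied suspensions of the map $x\mapsto\ell x$ of the circle. For an open and dense set of roof functions he proved \eqref{eq:huber} with $\theta=(1-1/(4\lceil\alpha\rceil))h+\eps$, where $\alpha\ge1$ is the maximal Lyapunov exponent divided by $h$. The main step is a bound on the real parts of all but finitely many resonances, which refines \cite{Ts08}. Faure and Weich \cite{FW} proved another explicit bound for open systems. Following Dolgopyat and Pollicott \cite{DP}, they also discuss a conjectural generic value for this bound, which here would be $h/2$.

In this paper we determine the best bound that is stable under $C^1$-small changes of the roof function, and we use it to improve the exponent in \eqref{eq:huber}. We replace Tsujii's transversality condition by an essentially optimal norm estimate for certain submatrices of a Fourier-type matrix. This is a form of the fractal uncertainty principle. Propagating such an estimate from one block of digits to many goes back to Dyatlov and Jin \cite{DJ}. Improved uncertainty exponents have been obtained from randomness by Eswarathasan and Han \cite{EH}, and from nonlinearity by Cohen and Dyatlov \cite{CD}.

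\section{The main results}

\subsection{Definitions}
Fix an integer $\ell\ge2$ and let $\tau(x)=\ell x$ on $S^1=\R/\Z$. Let $C^\infty_+(S^1)$ be the set of positive smooth functions. For $f\in C^\infty_+(S^1)$, the suspension semiflow moves the points of $\{(x,y):0\le y\le f(x)\}$ upward at unit speed, with $(x,f(x))$ identified with $(\tau x,0)$. Its prime periodic orbits correspond to the cycles of $\tau$. A cycle of length $n$ through $x$ has period $f^{(n)}(x)=\sum_{j=0}^{n-1}f(\tau^jx)$.

With $\mu$ ranging over the $\tau$-invariant probability measures, put
\[
P(\sigma)=\max_\mu\Big(h_\mu(\tau)-\sigma\int f\,d\mu\Big),\qquad f_*=\min_\mu\int f\,d\mu .
\]
The entropy $h=h(f)$ of the semiflow is the zero of $P$. Its maximal Lyapunov exponent is $\chi_{\max}=(\log\ell)/f_*$, and we write $\alpha=\chi_{\max}/h$. Our exponent is
\[
\rho=\rho(f):=h(f+f_*),\qquad\text{equivalently}\qquad P(\rho)=\rho f_* .
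\]
We also use the function
\[
\omega(\sigma)=\frac{P(\sigma)+\sigma f_*}{\log\ell}\qquad(\sigma\ge0).
\]
It is nonnegative and nonincreasing, with $\omega(0)=1$, $\omega(\rho)=2\rho/(\alpha h)$ and $\omega(h)=1/\alpha$. We have $\omega(\rho)\ge\omega(h)$, and convexity gives $P(\rho)\le(1-\rho/h)\log\ell$. Hence
\begin{equation}\label{eq:rhobounds}
\frac h2\le\rho\le\frac{\alpha}{1+\alpha}\,h .
\end{equation}
All these quantities depend continuously on $f$ in the uniform norm.

\subsection{Poles of the zeta function}
For $\Re s>h$ let
\[
\zeta_f(s)=\exp\sum_{n\ge1}\frac{Z_n(s)}n,\qquad Z_n(s)=\sum_{x\in\Fix\tau^n}e^{-sf^{(n)}(x)} .
\]
The function $1/\zeta_f$ extends holomorphically to $\Re s>0$ (Lemma \ref{lem:zeta}). The poles of $\zeta_f$ there are the resonances, which appear in \cite{Ts} as eigenvalues of the generator of the transfer semigroup. We work with the poles directly and need no function space for the semigroup.

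A Borel subset of $C^\infty(S^1)$ is \emph{shy} if all its translates are null for some compactly supported probability measure. A subset of an open set is \emph{prevalent} if its complement in that set is shy. Prevalent sets are dense, and countable unions of shy sets are shy \cite{HSY}.

\begin{thm}\label{th:poles}
For every $\eps>0$ there is a prevalent set $\cU(\eps)\subset C_+^\infty(S^1)$, open in the $C^1$ topology, such that for $f\in\cU(\eps)$ the function $\zeta_f$ has only finitely many poles in $\Re s>\rho(f)+\eps$.
\end{thm}

The exponent is the best possible near every roof function.

\begin{thm}\label{th:sharp}
Let $\eps>0$ and $1\le r<2$. The set of $f\in C_+^\infty(S^1)$ for which $\zeta_f$ has infinitely many poles in $\Re s>\rho(f)-\eps$ is dense in $C^\infty_+(S^1)$ for the $C^r$ topology.
\end{thm}

\begin{rem}\label{rem:compare}
The bounds in \cite[Theorem 2.1]{Ts} are
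\[
\rho_p=h-\frac{p+1-\max\{p,\alpha\}}{2p}\,h\qquad(p=1,2,\dots).
\]
If $\alpha>1$, then $\rho_p>\alpha h/(1+\alpha)\ge\rho$ for every $p$. For $p\ge\alpha$ this follows from $2p>1+\alpha$. For $p<\alpha$ it follows from $(p+1-\alpha)(1+\alpha)=p+1-\alpha(\alpha-p)<2p$.
\end{rem}

\subsection{Counting periodic orbits}
Let $\gamma\in(0,h)$ be the solution of
\begin{equation}\label{eq:gamma}
\gamma\,\Big(1+\omega\big(\rho\max\{1,h/\gamma-2\}\big)\Big)=h-\rho .
\end{equation}
It is unique because the left side is continuous and strictly increasing in $\gamma$. Put
\[
\bar\rho=\bar\rho(f):=\min\Big\{h-\gamma,\ \max\big\{\rho,\tfrac{11}{12}h\big\}\Big\}\ \ge\rho .
\]

\begin{thm}\label{th:orbit}
The set $\cU(\eps)$ in Theorem \ref{th:poles} can be chosen so that, for $f\in\cU(\eps)$,
\[
\pi(T)=\sum_{\Re\mu>\bar\rho+\eps}\ \int_1^T\frac{e^{\mu t}}t\,dt+O\big(e^{(\bar\rho+\eps)T}\big).
\]
The sum is finite and runs over the poles $\mu$ of $\zeta_f$, with multiplicity.
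\end{thm}

The exponent satisfies
\begin{equation}\label{eq:simple}
h-\bar\rho\ge\frac{\alpha+1}{\alpha+3}\,(h-\rho)\qquad\text{and}\qquad
\bar\rho\le\Big(1-\frac{\alpha}{(1+\alpha)^2}\Big)h .
\end{equation}
The first inequality follows from $\omega(\rho)\le2/(1+\alpha)$. For the second, evaluate the left side of \eqref{eq:gamma} at $\alpha h/(1+\alpha)^2\le h/4$. The argument of $\omega$ is then at least $2\rho\ge h$, so the value is at most $h/(1+\alpha)\le h-\rho$.

By \eqref{eq:simple} and Remark \ref{rem:compare}, if $\alpha>1$ then $\bar\rho$ is smaller than each of the exponents $(\rho_p+h)/2$ of \cite[Theorem 2.3]{Ts}.

In the other direction, a formula \eqref{eq:huber} with $\theta\ge h/2$ allows only finitely many poles in $\Re s>\theta$, as one sees by taking Laplace transforms. So Theorem \ref{th:sharp} shows that the exponent $\bar\rho=\rho$, obtained when $\rho\ge11h/12$, is optimal for $C^1$-open sets. It also shows that Huber's exponent fails for a $C^1$-dense set of roof functions in the region $\rho>3h/4$.

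\begin{rem}\label{rem:examples}
Each of the following situations occurs on a nonempty open set.

(a) \emph{$\bar\rho<3h/4$, with $f$ nearly constant.} Let $f=1+\kappa u$, where $u$ has mean zero and is not a coboundary. The variance formula for the pressure gives
\[
P(\sigma)=(1-\sigma/h)\log\ell+c\kappa^2\sigma(\sigma-h)+O(\kappa^3),\qquad c>0,
\]
and $\rho=h/2+O(\kappa)$. For small $\kappa>0$ we get $\omega(2\rho)=(P(2\rho)+2P(\rho))/\log\ell<3-4\rho/h$. This says that $\gamma>h/4$.

(b) \emph{$\bar\rho/h$ is close to $1/2$, while every $\rho_p/h$ is at least nearly $1$.} Let $f=1+\Lambda\psi$, where $\psi\ge0$ vanishes exactly on a closed invariant set of small entropy $\delta\log\ell>0$. Upper semicontinuity of entropy gives $P(\sigma)\to\delta\log\ell-\sigma$ for $\sigma>0$ as $\Lambda\to\infty$. Hence $\rho/h\to1/2$ and $\alpha\to1/\delta$. Now use \eqref{eq:simple} and Remark \ref{rem:compare}.

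(c) \emph{$\rho>11h/12$.} Let $f=1-(1-\delta)\varphi$, where $\delta$ is small and $0\le\varphi\le\varphi(0)=1$. As the support of $\varphi$ shrinks to $0$, we have $P(\sigma)\to\max\{\log\ell-\sigma,-\delta\sigma\}$, and so $\rho/h\to1/(1+\delta)$.
\end{rem}

Two questions are not settled here. We do not know whether $\bar\rho$ can be replaced by $\rho$ when $\rho<11h/12$. Also, Theorem \ref{th:sharp} does not exclude the bound $h/2+\eps$ on a dense set that is open only in the $C^\infty$ topology.

Section \ref{sec:generic} introduces the generic condition and two theorems about it: it is prevalent, and it implies cancellation in $Z_n$. After two lemmas in Section \ref{sec:prelim}, we prove the cancellation in Section \ref{sec:trace} and deduce Theorems \ref{th:poles} and \ref{th:orbit} in Section \ref{sec:main}. Prevalence is proved in Section \ref{sec:prev}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}.

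\section{The generic condition}\label{sec:generic}

\subsection{Words and slopes}
Let $\cA=\{0,\dots,\ell-1\}$. For a word $w\in\cA^t$, write $|w|=t$, let $[w]$ be the integer with base-$\ell$ expansion $w$, and let $w^{(j)}$ be the suffix of $w$ of length $j$. For $x\in[0,1]$ put
\[
w\cdot x=\frac{[w]+x}{\ell^{t}},\qquad \phi_w(x)=f^{(t)}(w\cdot x),\qquad
S_w(x)=\phi_w'(x)=\sum_{j=1}^t\ell^{-j}f'(w^{(j)}\cdot x).
\]
For a concatenation we have $\phi_{w''w'}(x)=\phi_{w''}(w'\cdot x)+\phi_{w'}(x)$. For $R>1$ let
\[
\Func_R=\{f\in C^\infty_+(S^1):\ R^{-1}<f<R,\ |f'|<R\}.
\]
If $f\in\Func_R$, then $|S_w|\le R$ and $h\le R\log\ell$.

\subsection{Submatrices of small norm}

\begin{defn}
For integers $m,k\ge1$, let $\cG(m,k)$ be the set of $f\in C^\infty(S^1)$ with the following property. For all $x\in[0,1]$, all $\beta\in[1,\ell]$ and all nonempty sets $U_1,\dots,U_k,V_1,\dots,V_k\subset\cA^m$, the matrix
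\[
K=\big(e^{-\ii\beta S_w(x)[v]}\big)_{v\in V_1\times\dots\times V_k,\ w\in U_1\times\dots\times U_k},
\]
whose indices are read as words of length $mk$, has Euclidean operator norm
\begin{equation}\label{eq:G}
\|K\|<2^k\prod_{j=1}^k\max\{\#U_j,\#V_j\}^{1/2}.
\end{equation}
\end{defn}

The parameters range over a compact set, and $S_w$ involves only $f'$. Therefore $\cG(m,k)$ is open in the $C^1$ topology.

\begin{thm}\label{th:prev}
For every $m$, the set $\bigcup_k\cG(m,k)$ is prevalent in $C^\infty(S^1)$.
\end{thm}

\begin{thm}\label{th:trace}
There is $C_0=C_0(\ell,R)$ with the following property. Let $m\ge2$, $\eta=C_0(\log m)/m$ and $f\in\Func_R\cap\cG(m,k)$. Then there is $N_0$ such that the following hold for all integers $N\ge N_0$ and all $\sigma\in[0,h+1]$.
\begin{enumerate}
\item[(a)] If $n\ge2N$ and $\ell^N\le b\le\ell^{N+1}$, then
\[
|Z_n(\sigma+\ii b)|\le\exp\Big(\frac n2P(\sigma)+NP\Big(\frac{n\sigma}{2N}\Big)+\eta n\Big).
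\]
\item[(b)] If $n\ge20N$ and $\sigma\ge\theta:=\max\{\rho,\frac{11}{12}h\}$, then
\[
\int_{\ell^N}^{\ell^{N+1}}|Z_n(\sigma+\ii b)|\,\frac{db}b\le\exp\big(-(\sigma-\theta)f_*n+\eta n\big).
\]
\end{enumerate}
\end{thm}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Growth of the zeta function}
The continuation of $\zeta_f$ is classical. We include a proof because we need a uniform growth bound. It uses the triangular decomposition of Baladi and Tsujii \cite{BT}.

\begin{lem}\label{lem:zeta}
The function $1/\zeta_f$ extends holomorphically to $\Re s>0$. There is an integer $d=d(\ell)$ such that, if $f\ge1/R$, $\|f\|_{C^d}\le R$ and $\Re s\ge\sigma_0>0$, then
\[
|1/\zeta_f(s)|\le\exp\big(C(1+|s|)^d\big),\qquad C=C(\ell,R,\sigma_0).
\]
\end{lem}

\begin{proof}
Choose an integer $r$ with $\ell(2/3)^r\le1/8$, and let $d=r+3$. Fix $S>1+R\log\ell$ and consider $s$ with $\Re s>0$ and $|s|<S$. The function $G=e^{-sf}$ satisfies $|G|\le1$ and $|\hat G(j)|\le CS^d(1+|j|)^{-d}$. In the Fourier basis, the transfer operator of $\tau$ with weight $G$ has entries $\ell\hat G(\ell j-k)$. We conjugate it to
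\[
M_{jk}=\ell\,\hat G(\ell j-k)\frac{\varpi(j)}{\varpi(k)},\qquad \varpi(j)=\Big(1+\frac{|j|}Y\Big)^r,\qquad Y=C'S^d,
\]
where $C'$ is large. Since $|\varpi(i)/\varpi(k)-1|\le(1+|i-k|)^r/Y$, the matrix $\hat G(i-k)\varpi(i)/\varpi(k)$ has norm at most $2$ on square-summable sequences.

For $|j|>Y$ we have $\varpi(j)/\varpi(\ell j)\le(2/3)^r$, so these rows of $M$ form an operator of norm at most $1/4$. The other rows form an operator of trace norm $O(Y)$. If $|j|>Y$ and $|k|\le|j|$, then $|\ell j-k|\ge|j|$, and the moduli of these entries add up to at most $CS^d/Y\le1/4$.

Let $M_0$ consist of the entries with $|k|>|j|>Y$, and let $M_1=M-M_0$. Then $\|M_0\|\le1/2$, the trace norm of $M_1$ is $O(Y)$, and both depend holomorphically on $s$. The powers of $M_0$ have zero diagonal, so Poisson summation gives
\[
\Tr(M^n-M_0^n)=\sum_j(M^n)_{jj}=\frac{Z_n(s)}{1-\ell^{-n}} .
\]
Expand $\log\det(1-z(1-zM_0)^{-1}M_1)$ at $z=0$ and continue to $z=1$. For $\Re s>h$ this yields
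\[
\frac1{\zeta_f(s)}=\det\big(1-(1-M_0)^{-1}M_1\big)\,\exp\sum_{n\ge1}\frac{Z_n(s)}{n(\ell^n-1)} .
\]
The determinant is holomorphic and bounded by $e^{O(Y)}$. The series is bounded on $\Re s\ge\sigma_0$, because $|Z_n(s)|\le(\ell^n-1)e^{-n\sigma_0/R}$ there.
\end{proof}

\subsection{Separation of slopes}

\begin{lem}\label{lem:sep}
Let $f\in\Func_R\cap\cG(m,k)$. For distinct $x,x'\in[0,1]$ put $D_w=(\phi_w(x)-\phi_w(x'))/(x-x')$. Then for all $j\ge0$ and $c\in\R$,
\[
\#\{w\in\cA^j:\ |D_w-c|\le2R\ell^{-j}\}\le C(f,m,k,R)\,e^{C(R)j/m}.
\]
\end{lem}

\begin{proof}
Let $t=mk$ and $y\in[0,1]$. Suppose that the slopes $S_w(y)$, for $w$ in a set $E\subset\cA^t$, lie in an interval of length $\ell^{-t}$. Apply \eqref{eq:G}, with $\beta=1$ and all sets equal to $\cA^m$, to the indicator function of $E$. Every entry of its image has modulus at least $\#E\cos\frac12$. It follows that $\#E\le2\cdot4^k$.

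Now write $w=w''w'$ with $|w''|=t$. Then $D_w=D_{w'}+\ell^{-|w'|}\bar S$, where $\bar S$ is the mean of $S_{w''}$ between $w'\cdot x$ and $w'\cdot x'$. If $w$ is counted at length $j$, then $w'$ is counted at length $j-t$, because $|\bar S|\le R$.

Once $|w'|$ exceeds a constant depending on $f$ and $t$, we have $|\bar S-S_{w''}(w'\cdot0)|\le\ell^{-t}$. Given such a $w'$, the slope $S_{w''}(w'\cdot0)$ is confined to an interval of length $(4R+2)\ell^{-t}$. This leaves at most $(8R+6)4^k$ choices for $w''$, and the lemma follows by induction.
\end{proof}

\section{Proof of Theorem \ref{th:trace}}\label{sec:trace}

Write $t=mk$, $s=\sigma+\ii b$ and $b=\beta\ell^N$, where $\beta\in[1,\ell]$. In this section implied constants depend only on $\ell$ and $R$. We take $N_0$ so large that $\log N$, and each of the finitely many constants depending on $f,m,k$ that occur below, is at most $N/m$. In exponents, these quantities are absorbed in $O(n/m)$.

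\subsection{Linearization of the phase}
Let $\Sigma=\cA^{\Z/n\Z}$. For $\mathbf x\in\Sigma$ and an interval of integers $I$, put
\[
p_i(\mathbf x)=\sum_{j\ge0}x_{i+j}\ell^{-j-1},\qquad F_I(\mathbf x)=\sum_{i\in I}f(p_i(\mathbf x)),
\]
and write $F$ for the sum over a full period. The fixed point $0$ has two expansions, so $\sum_{\mathbf x}e^{-sF(\mathbf x)}=Z_n(s)+e^{-snf(0)}$. The last term has modulus at most $e^{-\sigma f_*n}$. Since $P(\lambda)\ge-\lambda f_*$ for $\lambda\ge0$, it is admissible in both (a) and (b). It therefore suffices to estimate the sum over $\Sigma$.

Divide $\Z/n\Z$ into consecutive \emph{blocks} $I_0,I_1,\dots,I_M$, with $1\le\#I_0\le t$ and $\#I_i=t$ for $i\ge1$. For a block $I$, let $w$ and $v$ be the words that $\mathbf x$ carries on $I$ and on $I+N$, and let $J$ be the word between them. Thus $|wJ|=|Jv|=N$. Put $y=p_{\max I+N+1}(\mathbf x)$ and $\delta=\ell^{-N}([v]+y)$. Then $F_I=\phi_w(J\cdot0+\delta)$, and Taylor's formula gives
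\begin{equation}\label{eq:taylor}
-sF_I=-s\phi_w(J\cdot0)-\ii\beta S_w(J\cdot0)[v]+E_I,
\end{equation}
where
\[
E_I=-S_w(J\cdot0)\,(\ii\beta y+\sigma\delta)-s\delta^2\int_0^1(1-u)\,\phi_w''(J\cdot0+u\delta)\,du .
\]

We remove the terms $E_I$ by means of a projective tensor norm. Call a function on $\Sigma$ \emph{elementary} if it has the form $\prod_{i=0}^M\Theta_i$, where $|\Theta_i|\le1$ and $\Theta_i$ depends only on the word $wJ$ attached to $I_i$. Let $\|G\|_*$ be the infimum of $\sum|c_\nu|$ over all representations $G=\sum c_\nu G_\nu$ with $G_\nu$ elementary. This norm is submultiplicative.

A product of functions of single letters, each bounded by $1$, is elementary. Hence $\|y\|_*\le1$ and $\|\delta\|_*\le\ell^{t-N}$. Clearly $\|S_w(J\cdot0)\|_*\le R$. If $z$ is a real linear form in the letters, then $e^{2\pi\ii jz}$ is elementary, so $\|f''(z)\|_*\le\sum_j|\widehat{f''}(j)|$. The same bound follows for $\phi_w''(J\cdot0+u\delta)$.

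Since $|s|\ell^{2t-2N}\to0$ as $N\to\infty$, we conclude that $\sum_IE_I=\beta E'+E''$, where $E'$ and $E''$ are independent of $\beta$ and have norm $O(M+1)=O(n/m)$. Expanding the exponential gives
\[
\exp\sum_IE_I=\sum_\nu c_\nu(\beta)\,G_\nu,\qquad \sum_\nu\max_{1\le\beta\le\ell}|c_\nu(\beta)|\le e^{O(n/m)},
\]
with elementary functions $G_\nu$ that do not depend on $\beta$. We may therefore replace $\exp\sum_IE_I$ by a single elementary function $\prod_i\Theta_i$, independent of $\beta$.

\subsection{Reduction to a product of matrices}
For $u\in\cA^m$ let $a(u)=\lceil\max\phi_u\rceil$, and let $\cC_a=\{u\in\cA^m:a(u)=a\}$. Then $mf_*\le a(u)\le mR+1$, the lower bound coming from the periodic point with itinerary $u$. Concatenating words from $\cC_a$ and using the definition of pressure by sums over words, we get
\begin{equation}\label{eq:class}
\log\#\cC_a\le mP(\lambda)+\lambda a\qquad\text{for all }\lambda\ge0 .
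\end{equation}

Cut $I_1,\dots,I_M$ into \emph{cells} $c$ of length $m$. The \emph{label} of $\mathbf x$ is the family of integers $a_c=a(\mathbf x|_c)$ and $a'_c=a(\mathbf x|_{c+N})$. There are at most $(mR+1)^{2n/m}$ labels, so it suffices to treat one of them. Fix a sequence $\mathbf x^*$ with this label, and put
\[
A(I)=F_I(\mathbf x^*),\qquad A=F(\mathbf x^*)\ge nf_*,\qquad H_c=\log\#\cC_{a_c},\qquad H'_c=\log\#\cC_{a'_c}.
\]
We have $a_c=A(c)+O(1)$ and $a_c'=A(c+N)+O(1)$. In particular, both $\sum a_c$ and $\sum a'_c$ equal $A+O(n/m)$.

For each block $I_i$ define a matrix $B_i$, indexed by $\cA^N$, by
\[
B_i(Jv,wJ)=\Theta_i(wJ)\exp\Big(\sigma\sum_{c\subset I_i}(a_c-R-1)-s\phi_w(J\cdot0)-\ii\beta S_w(J\cdot0)[v]\Big).
\]
Here $|w|=|v|=\#I_i$, and for $i\ge1$ we require $w\in\prod_{c\subset I_i}\cC_{a_c}$ and $v\in\prod_{c\subset I_i}\cC_{a'_c}$. All other entries are zero. Every entry has modulus at most $1$, and the contribution of our label is
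\begin{equation}\label{eq:contrib}
e^{-\sigma A+O(n/m)}\,\Tr(B_M\cdots B_1B_0).
\end{equation}
For $i\ge1$, after permuting rows, $B_i$ is a direct sum over $J$ of matrices $K$ as in \eqref{eq:G}, each multiplied by a diagonal contraction. Therefore
\begin{equation}\label{eq:op}
\log\|B_i\|\le k\log2+\frac12\sum_{c\subset I_i}\max\{H_c,H'_c\}\quad(i\ge1),\qquad\|B_0\|\le\ell^t .
\end{equation}

Let $q=\lfloor N/t\rfloor$. A \emph{run} $Q$ is a union of $q$ cyclically consecutive blocks, so that $N-2t\le\#Q\le N$. Let $B_Q$ be the product of the corresponding matrices. Its nonzero entries are at places $(Jv,wJ)$, where $w$ and $v$ are words on $Q$ and $Q+N$ that obey the conditions above, and $|J|\le2t$. Each is a single product of entries of the $B_i$, so it has modulus at most $1$. Writing $\|\cdot\|_p$ for the Schatten norms, we obtain
\begin{equation}\label{eq:HS}
\log\|B_Q\|_2\le\frac12\sum_{c\subset Q}(H_c+H'_c)+O(t).
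\end{equation}

\subsection{The pointwise bound}
Since $n\ge2N$, we have $2q\le M+1$ and $2q/(M+1)\le2N/n$. By averaging over the $M+1$ possible positions, we find two adjacent runs that carry at most the fraction $2N/n$ of $\sum_c\min\{H_c,H'_c\}$. Use \eqref{eq:HS} for these runs and \eqref{eq:op} for the other blocks. This gives
\[
\log|\Tr(B_M\cdots B_0)|\le\sum_c\Big(\frac12\max\{H_c,H_c'\}+\frac Nn\min\{H_c,H'_c\}\Big)+O(n/m).
\]
Apply \eqref{eq:class} with $\lambda=\sigma$ to the larger of $H_c$ and $H_c'$, and with $\lambda=n\sigma/(2N)$ to the other. The term of the cell $c$ is then at most
\[
m\Big(\frac12P(\sigma)+\frac NnP\Big(\frac{n\sigma}{2N}\Big)\Big)+\frac\sigma2(a_c+a'_c).
\]
The coefficient of $m$ is $O(1)$, and the cells cover all but at most $t$ positions. Summing over $c$ and inserting the result in \eqref{eq:contrib} proves (a).

\subsection{The bound on average}
We now average a Schatten norm over the frequency, an idea used by Soares \cite{So} to count resonances of hyperbolic surfaces.

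\begin{lem}\label{lem:S4}
Let $Q$ be a run and let $u$ be a position in its last block. Let $A_u$ be the minimum of $A(W)$ over the intervals $W\ni u$ with $\#W=N$. Then
\[
\int_1^\ell\|B_Q\|_4^4\,d\beta\le\exp\Big(h\big(2A(Q)+2A(Q+N)-A_u\big)+O(n/m)\Big).
\]
\end{lem}

\begin{proof}
The entry of $B_Q$ at $(Jv,wJ)$ is $e^{-\ii\beta\ell^N\Phi}$ times a factor of modulus at most $1$, where neither $\Phi$ nor that factor depends on $\beta$. The Taylor expansion used in \eqref{eq:taylor} shows that $\Phi=\phi_w(Jv\cdot0)+O(N\ell^{-N})$.

Majorize the indicator function of $[1,\ell]$ by a nonnegative Schwartz function whose Fourier transform is supported in $[-1,1]$, and expand $\|B_Q\|_4^4=\Tr(B_QB_Q^*)^2$. The integral is at most a constant times the number of admissible $(J,w,w',v,v')$ with
\begin{equation}\label{eq:box}
|\phi_w(x)-\phi_w(x')-\phi_{w'}(x)+\phi_{w'}(x')|=O(N\ell^{-N}),
\end{equation}
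where $x=Jv\cdot0$ and $x'=Jv'\cdot0$.

Let $j\in[0,\#Q]$ be the least integer with $|[v]-[v']|\le\ell^j$. Given $j$ and $v$, there are at most three choices for the first $\#Q-j$ letters of $v'$. If $j\ge1$, then $|x-x'|>\ell^{j-1-N}$. In the notation of Lemma \ref{lem:sep}, \eqref{eq:box} then gives $|D_{w'}-D_w|=O(N\ell^{-j})$, and the same holds with $w'$ replaced by its suffix of length $j$. By that lemma, given $J,w,v,v'$, there are $e^{O(n/m)}$ choices for this suffix.

By \eqref{eq:class} with $\lambda=h$, the admissible words $w$ or $v$ have at most $e^{hA(I)+O(n/m)}$ restrictions to a subinterval $I$ of $Q$ or $Q+N$, respectively. We use this to count $w$, $v$ and the remaining letters of $w'$ and $v'$. The positions omitted from this count are the last $j$ of $Q$ and the first $\#Q-j$ of $Q+N$. Up to $O(t)$ positions, they form an interval of length $N$ containing $u$. The lemma follows.
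\end{proof}

Let $n\ge20N$. For $z\in\Z/n\Z$ and $1\le j\le4$, let $W_j=[z+3jN,z+(3j+1)N)$. Choose a median $u_j\in W_j$, so that both $W_j\cap(-\infty,u_j]$ and $W_j\cap[u_j,\infty)$ carry at least half of $A(W_j)$. An interval of length $N$ through $u_j$ contains one of these two parts. Hence $A_{u_j}\ge A(W_j)/2$.

Let $Q_j$ be the run whose last block contains $u_j$. These four runs are disjoint, and
\[
A(Q_j)+A(Q_j+N)\le A(W_j-N)+A(W_j)+A(W_j+N)+O(t).
\]
For the other blocks we use \eqref{eq:op} together with
\[
\max\{H_c,H'_c\}\le\rho\,(a_c+a'_c)\le\theta\,(a_c+a_c').
\]
This follows from \eqref{eq:class} with $\lambda=\rho$, because $mP(\rho)=\rho mf_*\le\rho\min\{a_c,a'_c\}$. H\"older's inequality, first for Schatten norms and then in $\beta$, and Lemma \ref{lem:S4} give
\begin{multline*}
\log\int_1^\ell|\Tr(B_M\cdots B_0)|\,d\beta\\
\le\theta A+\sum_{j=1}^4\Big(\frac{h-\theta}2\big(A(Q_j)+A(Q_j+N)\big)-\frac h8A(W_j)\Big)+O(n/m).
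\end{multline*}
Since $h-\theta\le h/12$, the sum over $j$ is at most
\[
\frac h{24}\sum_{j=1}^4\big(A(W_j-N)-2A(W_j)+A(W_j+N)\big)+O(t).
\]
The last sum has mean zero as a function of $z$, so we can choose $z$ to make it nonpositive. Now (b) follows from \eqref{eq:contrib} and $A\ge nf_*$. \qed

\section{Proof of Theorems \ref{th:poles} and \ref{th:orbit}}\label{sec:main}

\subsection{Finiteness of the set of poles}
We may assume that $\eps<1$. Put $\eps'=\eps/4$. For each integer $R\ge2$ choose $m_R$ so that the number $\eta$ in Theorem \ref{th:trace} is at most $c:=\eps'/(2R)$. Let
\[
\cU(\eps)=\bigcup_{R\ge2}\ \bigcup_{k\ge1}\ \big(\Func_R\cap\cG(m_R,k)\big).
\]
This set is $C^1$-open, and it is prevalent in $C_+^\infty(S^1)$ by Theorem \ref{th:prev}.

Fix $f\in\Func_R\cap\cG(m_R,k)$. Constants may now depend on $f$ and $\eps$. Let $|b|\ge b_0:=\ell^{N_0}$ and $N=\lfloor\log_\ell|b|\rfloor$. For all $n\ge1$ and $0\le\sigma\le h+1$ we have
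\begin{equation}\label{eq:Z}
|Z_n(\sigma+\ii b)|\le C|b|^{\omega(\sigma\max\{1,n/(2N)\})}\exp\Big(\frac n2\big(P(\sigma)-\sigma f_*\big)+cn\Big).
\end{equation}
For $n\ge2N$ this restates Theorem \ref{th:trace}(a). For $n<2N$ it follows from the bounded distortion estimate $|Z_n(\sigma+\ii b)|\le Ce^{nP(\sigma)}$.

If $\sigma\ge\rho+\eps'$, then $P(\sigma)-\sigma f_*\le-2(\sigma-\rho)f_*\le-4c$, so the exponential in \eqref{eq:Z} is at most $e^{-cn}$. Thus the series for $\log\zeta_f$ converges locally uniformly on $\{\Re s\ge\rho+\eps',\ |\Im s|\ge b_0\}$ and is $O(|s|)$ there. The poles with $\Re s\ge\rho+\eps'$ therefore lie in a compact set, and they are finite in number. This proves Theorem \ref{th:poles}.

\subsection{The error term}
We prove the asymptotic formula with error $O(e^{(\theta+\eps)T})$ in each of the two cases
\[
\text{(I)}\quad\theta=h-\gamma,\ \ \sigma=\rho+2\eps';\qquad\qquad
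\text{(II)}\quad\theta=\max\{\rho,\tfrac{11}{12}h\},\ \ \sigma=\theta+2\eps'.
\]
Put $g=h-\theta\le h/2$. We may assume that $g>\eps'$, since otherwise the claim is trivial. Let
\[
\Pi(T)=\sum_{j\ge1}\frac{\pi(T/j)}j=\pi(T)+O\big(e^{(h/2+\eps')T}\big),\qquad
E(T)=\Pi(T)-\sum_\mu\int_1^{\max\{T,1\}}\frac{e^{\mu t}}t\,dt,
\]
where $\mu$ runs over the poles with $\Re\mu>\rho+\eps'$. It suffices to show that $E(T)=O(e^{(\theta+\eps)T})$.

The Laplace transform of $dE$ is
\[
G(s)=\log\zeta_f(s)-\sum_\mu\int_1^\infty\frac{e^{(\mu-s)t}}t\,dt .
\]
Its derivative is $\zeta_f'/\zeta_f+\sum_\mu e^{\mu-s}/(s-\mu)$, so $G$ extends holomorphically to $\Re s>\rho+\eps'$. After enlarging $N_0$, the continued exponential integrals are $O(1/|\Im s|)$ for $|\Im s|\ge b_0$.

Let $B=e^{gT}$ and $\Delta=e^{\eps'T}/B$. Take a smooth probability density $\varphi$ supported in $[-1,1]$, and put $\Phi(z)=\int e^{zu}\varphi(u)\,du$. Laplace inversion and a shift of the contour give, for $T'=T\pm\Delta$,
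\begin{equation}\label{eq:perron}
\int E(T'+\Delta u)\varphi(u)\,du=\frac1{2\pi\ii}\int_{\Re s=\sigma}G(s)e^{sT'}\Phi(\Delta s)\,\frac{ds}s .
\end{equation}
Since $\Pi$ is nondecreasing, $E(T)$ lies between these two averages up to an error $O(\Delta e^{hT})=O(e^{(\theta+\eps')T})$.

In \eqref{eq:perron}, the part $|\Im s|\le b_0$ contributes $O(e^{\sigma T})$, and so do the exponential integrals on the rest of the line. For $|\Im s|\ge B$ we have $\Delta|s|\ge|\Im s|^{\eps'/g}$. So $\Phi(\Delta s)$ decays there faster than any power of $|\Im s|$, uniformly in $T$ and for bounded $\Re s$, and this part is negligible. By symmetry it remains to bound $\sum_n|\mathcal I_n|/n$, where
\[
\mathcal I_n=\int_{\sigma+\ii b_0}^{\sigma+\ii B}Z_n(s)e^{sT'}\Phi(\Delta s)\,\frac{ds}s .
\]
On this segment $N\le gT/\log\ell$. Put $n_1=2(h-2g)T/\log\ell$.

Suppose first that $n\ge n_1$, so that $n/(2N)\ge h/g-2$. In case (I), \eqref{eq:Z} and \eqref{eq:gamma} give $|Z_n(s)|\le Ce^{(\theta-\rho)T}e^{-cn}$. In case (II) we have $n\ge20N$, and we apply Theorem \ref{th:trace}(b) on $O(T)$ intervals. In both cases $\mathcal I_n=O(Te^{(\theta+2\eps')T}e^{-cn})$.

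Suppose next that $n<n_1$, so that $cn\le\eps'T$. Since $Z_n$ is entire, we may replace the segment by the other three sides of the rectangle $[0,\sigma]+\ii[b_0,B]$. The top side is negligible. By \eqref{eq:Z}, the left side contributes $O(B\ell^{n/2}e^{cn})=O(e^{(\theta+\eps')T})$. For the bottom side, note that the function
\[
\sigma'\mapsto\sigma'T+\frac n2\big(P(\sigma')-\sigma'f_*\big)
\]
is convex. It is at most $(h-2g)T$ at $0$ and at most $\sigma T$ at $\sigma$. So this side contributes $O(e^{(\theta+3\eps')T})$.

Summing over $n$ gives $E(T)=O(e^{(\theta+4\eps')T})$, which proves Theorem \ref{th:orbit}. \qed

\section{Proof of Theorem \ref{th:prev}}\label{sec:prev}

We add independent random perturbations on finer and finer scales, as Gossart does in \cite{Go}, and apply the moment method. Words are counted by pointing to earlier occurrences of their subwords, as in Lempel--Ziv coding.

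\subsection{Random perturbations}
Fix $m$. For $k\ge1$ put $t=mk$ and $L=\lceil\sqrt t\,\rceil$. Take a smooth function $\chi\ge0$ supported in $(-1,1)$ whose integer translates sum to $1$. The functions $\chi_\nu(y)=\chi(\ell^Ly-\nu)$, $\nu\in\Z/\ell^L\Z$, form a partition of unity on $S^1$, and each has integral $\ell^{-L}$. Define $g_k\in C^\infty(S^1)$ by
\[
g_k(0)=0,\qquad g_k'=e^{-t^{2/3}}\sum_\nu\xi_{k,\nu}\,(\chi_\nu-\ell^{-L}),
\]
where the $\xi_{k,\nu}$ are independent and have a common smooth density supported in $[-1,1]$.

For every $r$ we have $\|g_k\|_{C^r}\le C_re^{-t^{2/3}}\ell^{rL}$, which is summable in $k$. So the law of $g=\sum_kg_k$ is compactly supported in $C^\infty(S^1)$. It suffices to prove that, for every $f$,
\begin{equation}\label{eq:prob}
\mathbb P\big(f+g\notin\cG(m,k)\big)\to0\qquad(k\to\infty).
\end{equation}

\subsection{A moment estimate}
Let $K$ be the matrix in \eqref{eq:G} for the function $f+g$, and put $D=\prod_j\max\{\#U_j,\#V_j\}$.

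\begin{lem}\label{lem:moment}
Fix an integer $q\ge1$. For all large $k$ we have $\mathbb E\|K\|^{2q}\le\ell^{2t}D^q$, uniformly in $x$, $\beta$ and the sets $U_j,V_j$.
\end{lem}

\begin{proof}
We have
\[
\|K\|^{2q}\le\Tr(KK^*)^q=\sum\exp\big(-\ii\beta\Lambda(f'+g')\big).
\]
The sum is over column indices $w_1,\dots,w_q$ and row indices $v_1,\dots,v_q$, with $v_{q+1}=v_1$, and
\[
\Lambda(u)=\sum_{i=1}^q\big([v_i]-[v_{i+1}]\big)\sum_{j=1}^t\ell^{-j}u(y_{ij}),\qquad y_{ij}=w_i^{(j)}\cdot x\in S^1 .
\]
Let $Q=\ell^{t/(2q)}$. Call a term \emph{resonant} if $|\Lambda(\chi_\nu-\ell^{-L})|\le Q$ for all $\nu$. For any other term, integration over one variable $\xi_{k,\nu}$ bounds its expectation by $C_j(Qe^{-t^{2/3}})^{-j}$ for every $j$. There are at most $\ell^{2qt}$ terms, so for large $k$ the nonresonant ones contribute at most $1$.

For large $k$ we have $\ell^L>2qt$, so some $\chi_\nu$ vanishes at all the points $y_{ij}$. A resonant term thus satisfies $|\Lambda(\ell^{-L})|\le Q$, and hence
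\begin{equation}\label{eq:res}
|\Lambda(\chi_\nu)|\le2Q\qquad\text{for all }\nu .
\end{equation}

We count these terms. Let $j_i\in\{0,\dots,t\}$ be the largest $j$ such that each of $y_{i1},\dots,y_{ij}$ is within distance $2\ell^{-L}$ of some $y_{i'j'}$ with $i'<i$. Fix the numbers $j_i$, in one of $(t+1)^q$ ways, and put $k_i=\lceil(t-j_i)/m\rceil$.

First choose $w_1,\dots,w_q$, in this order. Let $j\le j_i$ be a positive multiple of $L$. The first $L$ letters of $w_i^{(j)}$ name a closed interval of length $\ell^{-L}$ containing $y_{ij}$. Given the earlier words, these letters can be chosen in at most $6qt$ ways. So the last $j_i$ letters of $w_i$ can be chosen in at most $\ell^L(6qt)^{t/L}=e^{o(t)}$ ways. The number of choices for $w_i$ is therefore at most
\[
e^{o(t)}\prod_{j\le k_i}\#U_j .
\]

Next choose $v_{q+1}$, in at most $\ell^t$ ways, and then $v_q,\dots,v_1$, in this order. If $j_i<t$, take $\nu$ with $\chi_\nu(y_{i,j_i+1})\ge1/2$. By the definition of $j_i$, this function vanishes at every $y_{i'j'}$ with $i'<i$. Since $\chi_\nu\ge0$, the coefficient of $[v_i]$ in $\Lambda(\chi_\nu)$ is at least $\ell^{-j_i-1}/2$, and everything else in $\Lambda(\chi_\nu)$ has already been chosen. By \eqref{eq:res}, $[v_i]$ lies in a given interval of length $8Q\ell^{j_i+1}$. So the first $t-j_i$ letters of $v_i$ can be chosen in at most $8\ell Q+2$ ways, which is also true if $j_i=t$. The number of choices for $v_i$ is therefore at most
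\[
(8\ell Q+2)\,\ell^m\prod_{j>k_i}\#V_j .
\]

For each $i$, the two products over $j$ multiply to at most $D$. So there are at most $e^{o(t)}\ell^tQ^qD^q=e^{o(t)}\ell^{3t/2}D^q$ resonant terms.
\end{proof}

\subsection{The union bound}
By Lemma \ref{lem:moment},
\[
\mathbb P\big(\|K\|\ge2^{k-1}D^{1/2}\big)\le\ell^{2t}\,4^{-q(k-1)} .
\]
The functions $f+g$ are uniformly bounded in $C^2$, so $\|K\|$ is Lipschitz in $(x,\beta)$ with constant $O(\ell^{2t})$. To obtain \eqref{eq:G}, it is thus enough to exclude the event above on a net of $O(\ell^{4t})$ pairs $(x,\beta)$. There are at most $4^{k\ell^m}$ choices of the sets $U_j,V_j$. Taking $q$ with $4^q>\ell^{6m}4^{\ell^m}$ proves \eqref{eq:prob}. \qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

We use orbits whose itineraries alternate between an arbitrary stretch and an equally long stretch that nearly minimizes $f$. The picture resembles the half-localized eigenstates of quantum cat maps \cite{FNB}. We arrange that these orbits do not cancel at certain frequencies, and we remove all other orbits by averaging over perturbations. Random perturbations are used for a related lower bound on orbit sums in \cite{BEP}.

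Fix $f_0\in C^\infty_+(S^1)$ and $0<\sigma_0<\sigma_1<\rho(f_0)$. Since $\rho$ is continuous, it suffices to find smooth functions arbitrarily $C^r$-close to $f_0$ whose zeta functions have infinitely many poles in $\Re s>\sigma_0$.

\subsection{A locally affine roof function}
Let $m$ be even, and let $\mathcal B$ be the set of words of length $m$ that begin with $01$. Write $\bar\phi_w=\max\phi_w$. For the roof $f_0$, some $a\in\mathcal B$ has $\bar\phi_a\le mf_*+O(1)$, and $\sum_{u\in\mathcal B}e^{-\sigma_1\bar\phi_u}\ge e^{mP(\sigma_1)-O(1)}$. Since $P(\sigma_1)>\sigma_1f_*$, we can fix $m$ and $a$ so that
\begin{equation}\label{eq:three}
\sum_{u\in\mathcal B}e^{-\sigma_1(\bar\phi_u+\bar\phi_a)}>3 .
\end{equation}
This remains true for roofs uniformly close to $f_0$.

Let $L=2m+1$, and let $X\subset S^1$ be the set of points whose expansion contains no $L$ consecutive letters $0$ and no $L$ consecutive letters $\ell-1$. This compact invariant set is at distance at least $\ell^{-j-L}$ from the grid $\ell^{-j}\Z$. Let $\mathcal M_j$ be convolution with a fixed even smooth probability density, rescaled to have support in $[-\ell^{-j-L}/2,\ell^{-j-L}/2]$. If $u$ is affine on each interval of the grid $\ell^{-j}\Z$, then $\mathcal M_ju=u$ near $X$.

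Round the values of $f_0$ on this grid to $\ell^{-2j}\Z$, and let $u_j$ be the piecewise affine interpolant. Its slopes lie in $\ell^{-j}\Z$, and $|u_j'-f_0'|=O(\ell^{-j})$. So $\mathcal M_ju_j$ tends to $f_0$ in $C^1$ and stays bounded in $C^2$. It therefore tends to $f_0$ in $C^r$. Fix $f_1=\mathcal M_ju_j$ with $j$ large.

Let $\mathcal E_0$ be the space of smooth functions that are locally constant near $X$, and let $\mathcal E$ be its closure in $C^\infty(S^1)$. Suppose, for a contradiction, that every function in some neighborhood of $f_1$ in $f_1+\mathcal E$ gives finitely many poles in $\Re s>\sigma_0$.

By Lemma \ref{lem:zeta} and the theorems of Vitali and Hurwitz, the absence of poles in $\{\Re s>\sigma_0,\ \Im s>b_0\}$ is a closed condition on the roof. By Baire's theorem, for some $b_0$ it holds throughout a nonempty open set $\mathcal V\subset f_1+\mathcal E$. We may assume that \eqref{eq:three} holds on $\mathcal V$, and that Lemma \ref{lem:zeta} applies there with a single $R$.

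Fix $f\in\mathcal V\cap(f_1+\mathcal E_0)$. For some integer $\kappa$ we have
\[
f(y)=c_0(y)+\ell^{-\kappa}c_1(y)\,y\qquad(y\in X\subset(0,1)),
\]
where $c_0$ and $c_1$ depend only on the first $\kappa$ digits of $y$, and $c_1$ takes integer values. Hence, for $b=2\pi\ell^{\kappa+N}$,
\begin{equation}\label{eq:mod}
bf(y)\equiv b\,c_0(y)+2\pi c_1(y)\,\tau^N(y)\pmod{2\pi}\qquad(y\in X).
\end{equation}

\subsection{Orbits with aligned phases}
Fix an integer $\Lambda$ with $2^\Lambda>\ell^{2md}$, where $d$ is as in Lemma \ref{lem:zeta}. We let $k\to\infty$. Put $D=\lceil\sqrt k\,\rceil$, let $\mathsf m$ be the word $10^{2m}1$, and define
\[
\mathcal W=\{\mathsf m\,u_1\cdots u_k\,a^{k+D}:\ u_1,\dots,u_k\in\mathcal B\}.
\]
These words have a common even length $p\sim2mk$, and $p/2>mk+D$. We call the positions of $u_1\cdots u_k$ \emph{free}. Infinite concatenations of words from $\mathcal W$ are expansions of points of $X$, and $\mathsf m$ occurs in them only at the beginning of each word. Put
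\[
N=kp+p/2,\qquad b=2\pi\ell^{\kappa+N},\qquad\nu=\Lambda k,\qquad n=\nu p .
\]

Let $x$ be the periodic point whose expansion repeats $W_1\cdots W_\nu$, with $W_i\in\mathcal W$. Apply \eqref{eq:mod} to $y=\tau^jx$, and truncate $\tau^N(y)$ to $D$ digits. The error is $O(\ell^{-D})$, and the result depends only on the digits of $x$ in $(j,j+D]$ and in $(j+N,j+N+D]$.

Modulo $p$, the difference of two free positions lies in $(-mk,mk)$, whereas $N\equiv p/2$. So these two intervals cannot both contain a free position, and each truncated term depends on at most one of the words $W_i$. Grouping the terms by the residue of $j$ modulo $p$, we obtain a function $\vartheta:\mathcal W\to\R/2\pi\Z$ with
\[
bf^{(n)}(x)\equiv\sum_{i=1}^\nu\vartheta(W_i)+O(n\ell^{-D})\pmod{2\pi}.
\]
Note that $n\ell^{-D}\to0$.

Divide $\R/2\pi\Z$ into $10\nu$ equal arcs. By \eqref{eq:three}, the preimage $\mathcal W'\subset\mathcal W$ of one of them satisfies
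\[
\sum_{W\in\mathcal W'}e^{-\sigma_1\bar\phi_W}\ge\frac{3^ke^{-O(D)}}{10\nu}\ge2^k .
\]
Let $\Omega\subset\Fix\tau^n$ be the union of the orbits of the points $x$ with all $W_i\in\mathcal W'$, and let $Z_\Omega(s)=\sum_{x\in\Omega}e^{-sf^{(n)}(x)}$. At $s=\sigma_1+\ii b$ the arguments of all terms lie in an arc of length $1$. Therefore
\begin{equation}\label{eq:lower}
|Z_\Omega(\sigma_1+\ii b)|\ge\tfrac12\,2^{\Lambda k^2}.
\end{equation}

\subsection{Removing the other orbits}
Call a word of length $3p$ \emph{forbidden} if it occurs in no concatenation of words from $\mathcal W'$. Let $\psi$ be the result of applying $\mathcal M_{3p}$ to the indicator function of the union of the intervals $w\cdot[0,1]$ with $w$ forbidden. Then $\psi\in\mathcal E_0$, $0\le\psi\le1$, and $\psi=0$ on $\Omega$.

If the expansion of $x\in\Fix\tau^n$ contains no forbidden word, then the occurrences of $\mathsf m$ cut it into words from $\mathcal W'$, so $x\in\Omega$. Hence $\psi^{(n)}\ge1/2$ on $\Fix\tau^n\setminus\Omega$.

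For each $j$ we have $\|\psi\|_{C^j}\le C_j\ell^{3pj}$, while $b\ge\ell^{kp}$. So for large $k$ the functions
\[
f_\xi=f+b^{-1/2}(\xi_1\psi+\xi_2),\qquad\xi\in[-1,1]^2,
\]
belong to $\mathcal V$. Let $s_0=h(f)+3+\ii b$. Each $\log\zeta_{f_\xi}$ is holomorphic on the open disc about $s_0$ tangent to $\Re s=\sigma_0$. By Lemma \ref{lem:zeta} and the Borel--Carath\'eodory inequality, it is $O(b^d)$ on the concentric disc $\mathbb D$ tangent to $\Re s=(\sigma_0+\sigma_1)/2$.

With $\varphi$ and $\Phi$ as in Section \ref{sec:main}, put
\[
G(s)=n\iint\varphi(\xi_1)\varphi(\xi_2)\,e^{nsb^{-1/2}\xi_2}\log\zeta_{f_\xi}(s)\,d\xi_1\,d\xi_2 .
\]
Since $n\le\Lambda\log_\ell b$, we have $G=O(nb^d)$ on $\mathbb D$. On $|s-s_0|\le1$ we may integrate term by term:
\[
G(s)=\sum_{n'\ge1}\frac n{n'}\sum_{x\in\Fix\tau^{n'}}e^{-sf^{(n')}(x)}\,\Phi\big(-sb^{-1/2}\psi^{(n')}(x)\big)\,\Phi\big(sb^{-1/2}(n-n')\big).
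\]
The terms with $n'=n$ and $x\in\Omega$ add up to $Z_\Omega(s)$. In every other term, one argument of $\Phi$ has modulus at least $b^{1/2}/3$. We have $|\Phi(z)|\le C_je^{|\Re z|}(1+|z|)^{-j}$ for every $j$, and the real parts of the arguments are $O((n+n')b^{-1/2})$. It follows that $G-Z_\Omega=O(b^{-j})$ on $|s-s_0|\le1$, for every $j$.

On $\mathbb D$ we have $|Z_\Omega|\le\ell^n\le b^\Lambda$, so $G-Z_\Omega$ is bounded there by a fixed power of $b$. Hadamard's three circles theorem now shows that $G-Z_\Omega$ tends to zero at the interior point $\sigma_1+\ii b$. Hence
\[
|Z_\Omega(\sigma_1+\ii b)|=O(nb^d)\le\ell^{(2md+o(1))k^2}.
\]
This contradicts \eqref{eq:lower}, by the choice of $\Lambda$. \qed

\end{document}
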